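# Godbersen's inequality on average, from inscribed homothets and Fubini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein-Avidan and Putterman proved that every convex body $K\subset\mathbb R^n$ satisfies $\sum_j\lambda^j(1-\lambda)^{n-j}V(K[j],-K[n-j])\le \mathrm{vol}(K)$, with equality for $0<\lambda<1$ exactly when $K$ is a simplex. We give a short, self-contained proof, including the equality case. It integrates one trivial inequality: the set $aK\cap(z+bK)$ has at least the volume of the largest homothet of $K$ that it contains. No property of mixed volumes is used beyond their definition. The same argument gives their generalized Rogers–Shephard inequality.

## 1. Introduction

Throughout, $K\subset\mathbb R^n$ is a convex body, that is, a compact convex set with nonempty interior. We write $|\cdot|$ for volume, $A-B=\{x-y:x\in A,\ y\in B\}$, and $\mu=1-\lambda$. A *homothet* of $K$ is a set $p+sK$ with $s>0$.

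The mixed volumes $V_j=V(K[j],-K[n-j])$ are defined by Minkowski's polynomial

$$|\alpha K-\beta K|=\sum_{j=0}^n\binom nj V_j\,\alpha^{n-j}\beta^j\qquad(\alpha,\beta\ge0).\tag{1}$$

The left side is symmetric in $\alpha$ and $\beta$, so $V_j=V_{n-j}$ and the order of the exponents is immaterial. Also $V_0=V_n=|K|$.

Godbersen [7] conjectured that $V_j\le\binom nj|K|$. Artstein-Avidan, Einhorn, Florentin and Ostrover [2] proved that $\lambda^j\mu^{n-j}V_j\le|K|$. The main theorem of Artstein-Avidan and Putterman bounds the sum of these terms. Its inequality part first appeared in [1].

**Theorem A** ([3, Theorem 4]). *For $0\le\lambda\le1$,*

$$\sum_{j=0}^n\lambda^j\mu^{n-j}V_j\le|K|.$$

*For each fixed $\lambda\in(0,1)$, equality holds if and only if $K$ is a simplex.*

For $\lambda\in\{0,1\}$ the two sides agree for every $K$, so these values must be excluded from the equality statement. Integrating in $\lambda$ gives Godbersen's inequality "on average": $\frac1{n+1}\sum_j\binom nj^{-1}V_j\le|K|$.

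### Known proofs

The proof in [3] constructs a body in $\mathbb R^{2n+1}$ and applies the Rogers–Shephard inequality for sections and projections [11]. The equality case uses the equality condition of that inequality, together with the characterization of simplices and the values of $V_j$ for a simplex from [10].

The shortest earlier route that we know is due to Kotrbatý and Mouamine [9]. They proved Godbersen's inequality itself, by a brief argument that compares $K\times K$ with its diagonal inside a mixed volume in $\mathbb R^{2n}$. Obtaining all of Theorem A in this way uses four results:

1. the monotonicity of mixed volumes;
2. the projection formula for mixed volumes [12, Theorem 5.3.1];
3. for "only if", the theorem that the Minkowski asymmetry of $K$ is at most $n$, with equality only for simplices [8, §6.1];
4. for "if", the values of $V_j$ for a simplex.

The equality case of Godbersen's inequality for each $0<j<n$ was then settled by Friedland, Putterman and Szusterman [5] and by Fryš, Kotrbatý, Mouamine and Wang [6]. Both papers use the Alexandrov–Fenchel inequality.

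### What is new

We give a proof of Theorem A that uses none of the results above, nor the Brunn–Minkowski inequality, nor any convex body outside $\mathbb R^n$. Apart from (1) and integration, it needs two basic facts: a compact convex set is the intersection of its supporting half-spaces, and it is the convex hull of its extreme points [12, §§1.3–1.4].

There are three simplifications.

- Theorem A is the Laplace transform of the generalized Rogers–Shephard inequality [3, Theorem 7], written in the form (2) below. In [3] the two theorems have separate proofs by different methods.
- Inequality (2) follows from a set inclusion and Fubini's theorem. The proof in [3] uses the Brunn–Minkowski inequality and a local Steiner formula.
- The equality case follows by iterating a contraction, with no reduction to polytopes.

The contribution is the proof, not the statements. We do not recover the stronger term-by-term inequality of [9].

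Several ideas are borrowed. Inscribing a homothet in $K\cap(z+K)$ and integrating over $z$ goes back to Rogers and Shephard [10]. The sets $K\cap(z+\lambda K)$, the pointwise bound on their volume, and its link with unbalanced difference bodies appear in [3, §§4–5]. Exponential weights are a familiar device in this subject; see [4]. The characterization of simplices proved in §2.3 is stated in [10, Lemma 4] for $a=b$ and in [3, Proposition 10] for $a\ne b$. See [13] for related characterizations.

Section 2 is the complete proof of Theorem A. Section 3 deduces the other two theorems announced in the introduction of [3].

## 2. Proof of Theorem A

**Proposition.** *For all $a,b>0$,*

$$\int_0^{\min(a,b)}ns^{n-1}\,\big|(a-s)K-(b-s)K\big|\,ds\ \le\ a^nb^n|K|.\tag{2}$$

*For each fixed pair $(a,b)$, equality holds if and only if $K$ is a simplex.*

### 2.1. The Proposition implies Theorem A

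Let $0<\lambda<1$. Multiply (2) by $e^{-\lambda a-\mu b}$ and integrate over $a,b>0$. The right side gives $(n!)^2(\lambda\mu)^{-n-1}|K|$. On the left, substitute $a=\alpha+s$ and $b=\beta+s$. By (1) and $\lambda+\mu=1$, the result is

$$\int_0^\infty ns^{n-1}e^{-s}\,ds\;\sum_{j=0}^n\binom njV_j\,\frac{(n-j)!}{\lambda^{n-j+1}}\,\frac{j!}{\mu^{j+1}}
=\frac{(n!)^2}{(\lambda\mu)^{n+1}}\sum_{j=0}^n\lambda^j\mu^{n-j}V_j .$$

This proves the inequality. If $K$ is a simplex, we have integrated equalities. Otherwise we have integrated strict inequalities against a positive weight. ∎

### 2.2. Proof of inequality (2)

For $s,t\ge0$ and $p\in\mathbb R^n$,

$$p+sK\subset tK\iff s\le t\ \text{ and }\ p\in(t-s)K.\tag{3}$$

Indeed, the inclusion forces $s\le t$ by volume. For $s\le t$, both sides say that $\langle p,\xi\rangle\le(t-s)\max_{x\in K}\langle x,\xi\rangle$ for every $\xi\in\mathbb R^n$.

Put $I_z=aK\cap(z+bK)$. Let $r(z)\in[0,\min(a,b)]$ be the largest $s$ such that $I_z$ contains a translate of $sK$, with $r(z)=0$ if $I_z$ is empty. The maximum exists by compactness. Trivially,

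$$r(z)^n|K|\le|I_z|.\tag{4}$$

Let $0<s\le\min(a,b)$. By (3), $p+sK\subset I_z$ means that $p\in(a-s)K$ and $p-z\in(b-s)K$. Hence

$$\{z:r(z)\ge s\}=(a-s)K-(b-s)K.\tag{5}$$

So the left side of (2) equals $\int_{\mathbb R^n}r(z)^n\,dz$. By (4) and Fubini's theorem,

$$\int_{\mathbb R^n}r(z)^n\,dz\le\frac1{|K|}\int_{\mathbb R^n}|I_z|\,dz=\frac{|aK|\,|bK|}{|K|}=a^nb^n|K|.$$

This is (2). ∎

### 2.3. Equality in (2)

The function $z\mapsto|I_z|$ is continuous, being the convolution $\mathbf 1_{aK}*\mathbf 1_{-bK}$. By (5), $r$ is upper semicontinuous. So the set where (4) is strict is open, and equality in (2) holds exactly when this set is empty. A convex body properly contained in another has smaller volume, so equality in (2) is equivalent to the following condition:

> **(H)** Every $I_z$ with nonempty interior is a homothet of $K$.

**Simplices satisfy (H).** The condition is affinely invariant, so take $K=\{x:x_i\ge0,\ \sum x_i\le1\}$. A nonempty $I_z$ has the form $\{x:x_i\ge p_i,\ \sum x_i\le c\}$, which is $p+(c-\sum p_i)K$.

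**Only simplices satisfy (H).** Assume (H). It is unaffected by multiplying $a$ and $b$ by a common positive factor, so we may assume $a,b>1$. For $u\in K$ and $t\ge1$, let

$$K_{u,t}=u+t(K-u)\supset K$$

be the dilate of $K$ about $u$. We claim that

$$K_{u,a}\cap K_{v,b}=K\quad\text{for any two distinct extreme points }u,v\text{ of }K.\tag{6}$$

The intersection contains $K$ and is a translate of some $I_z$. By (H) it equals $sK-p$ for some $s$ and $p$. Applying (3) to $K\subset sK-p$ gives $s\ge1$ and $p=(s-1)w$ with $w\in K$. Applying (3) to $sK-p\subset K_{u,a}$ gives $s\le a$ and

$$u\in\frac{s-1}{a-1}\,w+\frac{a-s}{a-1}\,K.$$

If $s>1$, then $w=u$ because $u$ is extreme. In the same way $w=v$, which is impossible. Hence $s=1$ and $p=0$, proving (6).

Suppose now that $K$ is not a simplex. Since $K$ is the convex hull of its extreme points, it has affinely independent extreme points $u_0,\dots,u_n$ and a further extreme point $v$. Set

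$$Y=K_{v,b}\setminus K\neq\emptyset,\qquad T_i(y)=u_i+\frac{y-u_i}{a}.$$

Each $T_i$ maps $Y$ into $Y$. Indeed, if $y\in Y$, then $T_i(y)\in K_{v,b}$ by convexity, while (6) gives $y\notin K_{u_i,a}$, that is, $T_i(y)\notin K$.

Thus the contraction $T_0\circ\cdots\circ T_n$ also maps $Y$ into $Y$. But its orbits converge to its fixed point

$$\frac{\sum_{i=0}^na^{-i}u_i}{\sum_{i=0}^na^{-i}},$$

which is an interior point of $K$ because all the weights are positive. So an orbit starting in $Y$ eventually enters $K$, a contradiction. ∎

This completes the proofs of the Proposition and of Theorem A.

## 3. The other two theorems

**Theorem B** ([3, Theorem 7]). *For $0\le\lambda\le1$,*

$$\sum_{m=0}^n\frac{(n!)^2}{(2n-m)!\,m!}\,\mu^m\lambda^{n-m}\sum_{j=0}^{n-m}\binom{n-m}jV_j\le|K|.$$

*For each fixed $\lambda\in(0,1]$, equality holds if and only if $K$ is a simplex.*

*Proof.* For $\lambda=0$ the two sides agree for every $K$. For $\lambda>0$, take $a=1$ and $b=\lambda$ in the Proposition, and substitute $t=\lambda-s$. By (1) and the binomial theorem,

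$$|(\mu+t)K-tK|=\sum_{m=0}^n\binom nm\mu^mt^{n-m}\sum_{j=0}^{n-m}\binom{n-m}jV_j .$$

The beta integral gives

$$\binom nm\int_0^\lambda n(\lambda-t)^{n-1}t^{n-m}\,dt=\frac{(n!)^2}{(2n-m)!\,m!}\,\lambda^{2n-m}.$$

So the stated inequality is exactly (2) divided by $\lambda^n$. ∎

The last theorem follows from Theorems A and B by the linear combination used in [3, §2]. We include the deduction for completeness.

**Theorem C** ([3, Theorem 3]). *Let $n\le5$, let $0<\lambda<1$, and let $\Delta$ be an $n$-simplex. Then*

$$\frac{|\mu K-\lambda K|}{|K|}\le\frac{|\mu\Delta-\lambda\Delta|}{|\Delta|},$$

*with equality if and only if $K$ is a simplex.*

*Proof.* The case $n=1$ is trivial, so let $n\ge2$. Put $\delta_j=\binom nj|K|-V_j$, so that $\delta_0=0$ and $\delta_j=\delta_{n-j}$.

Theorem A says that $\sum_j\delta_jx^j\ge0$ for all $x>0$, with equality for simplices. Dividing by $x$ and letting $x\to0$ gives $\delta_1\ge0$. For a simplex the polynomial vanishes identically, so every $\delta_j$ is zero. Theorem B with $\lambda=1$ says that $R:=\sum_j\binom nj\delta_j\ge0$, with equality only for simplices.

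Let $w_j=\frac12(\lambda^j\mu^{n-j}+\lambda^{n-j}\mu^j)>0$. By (1),

$$\frac{|K|}{|\Delta|}\,|\mu\Delta-\lambda\Delta|-|\mu K-\lambda K|=\sum_{j=0}^n\binom njw_j\delta_j=
\begin{cases}w_1R,&n=2,3,\\[2pt] w_2R+2n(w_1-w_2)\delta_1,&n=4,5.\end{cases}$$

For $n=4,5$ we have $2(w_1-w_2)=\lambda\mu(\lambda-\mu)(\lambda^{n-3}-\mu^{n-3})\ge0$. So the difference is zero for simplices and positive for all other convex bodies. ∎
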